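\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,includefoot]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gn}[1]{\|#1\|_G}
\newcommand{\pn}[1]{\|#1\|_P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multi-reference alignment over every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of estimating the orbit of a signal from noisy copies that were transformed by random elements of an arbitrary finite group $G$. We prove that if the signal space contains each irreducible representation at least $C$ times, where $C$ is an absolute constant, then two moments determine a generic orbit under a generic unknown distribution of group elements, and three moments determine it under every distribution. The high-noise sample complexities are therefore $\sigma^4$ and at most $\sigma^6$. For all but boundedly many irreducible representations, one copy is enough in the first statement and two copies in the second. Earlier guarantees of this kind for general groups required the regular representation, of dimension $|G|$. Ours apply in dimension as low as $O(\sqrt{|G|})$, which is the smallest order at which two moments can determine both the signal and the distribution.
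\end{abstract}

\section{Introduction}

This paper concerns multi-reference alignment (MRA) over a finite group $G$. An observation has the form
\begin{equation}\label{eq:mra}
y=g\cdot x+\varepsilon,\qquad g\sim\rho,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I),
\end{equation}
where
\begin{itemize}
\item $x$ is an unknown vector in a finite-dimensional real orthogonal representation $V$ of $G$;
\item $\rho$ is an unknown probability distribution on $G$;
\item the noise $\varepsilon$ is independent of $g$, and $\sigma$ is known.
\end{itemize}
The data are $n$ independent observations $y_1,\dots,y_n$, without the group elements. Replacing $x$ by a translate can be absorbed into $\rho$, so the object to be estimated is the orbit $Gx$.

When $\sigma$ is large, the number of observations needed grows as $\sigma^{2d}$, where $d$ is the number of moments of $y$ that determine the orbit~\cite{APS,BBKNPW,BNR}. For cyclic shifts of $\R^L$ and a generic signal, $d=3$ under the uniform distribution~\cite{PWBRS} and $d=2$ under a generic one~\cite{ABLPSS}. Bendory, Edidin, Leeb and Sharon~\cite{BELS} showed that $d=2$ also for the dihedral group acting on $\R^L$ with a generic distribution, which was the first such result for a non-abelian group. The uniform dihedral case was settled in~\cite{EKdih}, and algorithms for it are studied in~\cite{WW}. Motivated by cryo-electron microscopy, the two-moment theorem was recently extended to band-limited functions under $SO(3)$, with three copies of each irreducible representation~\cite{BEKKS}. These proofs use explicit formulas for the group at hand.

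Much less is known for a general finite group. Three moments suffice when $V$ contains the regular representation, because a generic orbit is then linearly independent~\cite{Kak,BBKNPW,EKreg}; see~\cite{BD} for general bounds in higher degree. The regular representation has dimension $|G|$. On the other hand, the count of equations in~\cite[Section 2.3]{BELS} only requires $\dim V\gtrsim\sqrt{|G|}$ for two moments to determine the signal and the distribution. That section also gives criteria for orbit recovery, but they must be checked one representation at a time. Edidin and Katz~\cite{EKreg} ask for representations smaller than the regular one in which three moments suffice. They show that one copy of each irreducible representation is not enough for dihedral groups.

We show that, for every group, a fraction of order $1/\sqrt{|G|}$ of the regular representation is enough. Let $r_\lambda\le\dim\lambda$ be the multiplicity of the real irreducible representation $\lambda$ in the regular representation.

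\begin{thm}[informal statement of the main theorem]\label{thm:informal}
There is an absolute constant $C$ with the following property. Let $G$ be any finite group, and suppose that each $\lambda$ occurs in $V$ at least $Cr_\lambda/\sqrt{|G|}$ times.
\begin{enumerate}
\item For a generic unknown $\rho$, the first two moments of $y$ determine the orbit of a generic signal.
\item If in addition each $\lambda$ occurs at least twice, then for every unknown $\rho$ the first three moments determine the orbit of a generic signal. In this case $\rho$ is determined as well, up to the same group element as $x$.
\end{enumerate}
\end{thm}

\begin{cor}[sample complexity]\label{cor:informal}
Let $G$ be non-trivial and let $\sigma\to\infty$. In case 1, the orbit can be estimated consistently if $n/\sigma^4\to\infty$, and cannot be if $n/\sigma^4\to0$. In case 2, it can be estimated consistently under every distribution if $n/\sigma^6\to\infty$.
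\end{cor}

Since $\sum_\lambda r_\lambda^2\le|G|$, the hypothesis never asks for more than $C$ copies of any $\lambda$. In case 1 it asks for a single copy of all but at most $C^2$ of them. For example, for a large symmetric group, two moments suffice with one copy of each irreducible representation, a space of dimension $|G|^{1/2+o(1)}$.

The precise statement is Theorem~\ref{thm:main}. It allows some irreducible representations to be missing, and so it includes the dihedral model of~\cite{BELS} for large $L$. It also makes the condition on $\rho$ explicit: $\rho$ need only be invertible under convolution. Section~\ref{sec:theory} contains the proof, and Section~\ref{sec:consequences} treats sample complexity, examples and sharpness. The theorem concerns identifiability and does not provide an efficient algorithm. We do not compute $C$, and the value given by the proof is large.

\section{Theory}\label{sec:theory}

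\subsection{The group and the moments}

Let $N=|G|$, let $e$ be the identity, and let $\widehat G$ be the set of real irreducible representations. Write $d_\lambda$ and $\chi_\lambda$ for the dimension and character of $\lambda$, and $m_\lambda$ for its multiplicity in $V$. We use the standard facts~\cite{Serre}
\[
d_\lambda/r_\lambda\in\{1,2,4\},\qquad \sum_g\chi_\lambda(g)^2=Nd_\lambda/r_\lambda,\qquad \sum_\lambda r_\lambda\chi_\lambda(g)=N\,\mathbf 1_{g=e}.
\]
The Plancherel weights $\pi(\lambda)=r_\lambda d_\lambda/N$ sum to one. Hence $r_\lambda\le\sqrt N$ and $d_\lambda\le2\sqrt N$.

In any representation, $\Pi=\frac1N\sum_g g$ denotes the orthogonal projection onto the invariant vectors. For $\mu=\sum\mu_gg$ in the group algebra $\R[G]$, put $\mu^*=\sum\mu_gg^{-1}$. For vectors $u,u'$ in any two representations,
\begin{equation}\label{eq:adjoint}
\Pi(u\otimes\mu u')=\Pi(\mu^*u\otimes u').
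\end{equation}
We regard $\rho$ as an element of $\R[G]$. Since $\sigma$ is known, the moments of $y$ carry the same information as the tensors
\[
M^j(x,\rho)=\sum_g\rho(g)(gx)^{\otimes j}=\rho\cdot x^{\otimes j}.
\]
Note that $\Pi M^j(x,\rho)=\Pi x^{\otimes j}$ for every $\rho$.

A property is \emph{generic} if it holds outside the zero set of a non-zero polynomial. Invertibility of $\rho$ in $\R[G]$ is generic, because it holds for the point mass at $e$. We often use the following fact. A matrix with polynomial entries in $x$ attains its maximal rank generically, and near a point of maximal rank, any kernel vector extends to a smooth kernel-valued function of $x$.

\subsection{Unique orbit recovery}

\begin{defn}
The representation $V$ is \emph{$C$-rich} if there is a set $\Lambda\subset\widehat G$ with
\[
\pi(\Lambda)\ge1-1/C\qquad\text{and}\qquad m_\lambda\ge Cr_\lambda/\sqrt N\quad\text{for all }\lambda\in\Lambda .
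\]
Given such a set, an irreducible representation $U$ is \emph{good} if it is trivial or if
\begin{equation}\label{eq:theta}
\theta_V(U):=\sum_{\lambda\in\Lambda}\frac{r_\lambda^2\,\dim(U\otimes\lambda\otimes\lambda)^G}{N\,m_\lambda\dim U}\le\frac12 .
\end{equation}
\end{defn}

Since $|\chi_U|\le\dim U$, each term in~\eqref{eq:theta} is at most $\pi(\lambda)/m_\lambda$. So every $U$ is good if $m_\lambda\ge2$ on $\Lambda$.

\begin{thm}[orbit recovery]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every finite group $G$ and every $C$-rich representation $V$. There is a non-zero polynomial $Q$ on $V$ such that, if $Q(x)\ne0$, then for all $z\in V$ and all distributions $\rho,\rho'$:
\begin{enumerate}
\item If $\rho$ is invertible and $M^j(z,\rho')=M^j(x,\rho)$ for $j=1,2$, then $z\in Gx$.
\item If every irreducible summand of $V$ is good and $M^j(z,\rho')=M^j(x,\rho)$ for $j=2,3$, then $z\in Gx$.
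\item If every irreducible representation is good, $z=gx$, and $M^2(z,\rho')=M^2(x,\rho)$, then $\rho'=\rho g^{-1}$.
\end{enumerate}
\end{thm}

\begin{remark}[plan of the proof and its sources]
We weight the irreducible summands so that the weighted character equals that of the regular representation, divided by $N$. This replaces explicit Clebsch--Gordan formulas. If the moment equations had a non-trivial infinitesimal solution, two differentiations would confine a certain random tensor to a small subspace, and a comparison of trace and operator norm rules this out. We then pass to global uniqueness by deleting one summand at a time.

Several of these devices have precedents. Differentiating a field of kernel vectors is familiar from comparisons of tensor ranks~\cite{Schmidt,CM}, and the trace bound is in the spirit of~\cite{Derksen}. The deletion step is an analogue of Tanigawa's theorem that vertex-redundant rigidity implies global rigidity~\cite{Tanigawa}. The last step of Proposition~\ref{prop:global} adapts the Fourier analysis of linearity testing~\cite{BCHKS}. We do not use the results of these papers.
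\end{remark}

Throughout the proof, $C$ is a sufficiently large integer and $\tau=1/C$. Constants in $O(\cdot)$ are absolute, and $o(1)$ denotes a quantity that tends to zero with $\tau$, uniformly in $G$ and $V$.

\subsection{Weights}

Decompose $V$ orthogonally into irreducible summands. For $\lambda\in\Lambda$, select $\tilde m_\lambda=\min(m_\lambda,C)$ summands of type $\lambda$. For $\lambda\notin\Lambda$, take $\tilde m_\lambda=C$ auxiliary copies of $\lambda$. Let $W=\bigoplus_aW_a$ be the orthogonal sum of all these spaces, which we call \emph{atoms}. For a set $S$ of atoms, write $W_S$ for their sum and $x_S$ for the component of $x$ in it.

For an atom $a$ of type $\lambda$, put
\[
d_a=d_\lambda,\qquad p_a=\frac{r_\lambda}{N\tilde m_\lambda},\qquad w_a=p_ad_a .
\]
Let $P$ act on $W_a$ as the scalar $p_a$, and call $w(S)=\sum_{a\in S}w_a$ the \emph{weight} of $S$. Since $Cr_\lambda/\sqrt N\le\tilde m_\lambda\le C$, we have
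\begin{equation}\label{eq:weights}
\tr(Pg)=\mathbf 1_{g=e},\qquad p_a\le\frac\tau{\sqrt N},\qquad w_a\le2\tau,\qquad d_a\le\frac{4Np_a}\tau .
\end{equation}
In particular, the total weight is one.

For an irreducible representation $U$, define
\[
\nu_U(b,c)=\frac{Np_bp_c\dim(U\otimes W_b\otimes W_c)^G}{\dim U}=\frac{p_bp_c}{\dim U}\sum_g\chi_U(g)\chi_b(g)\chi_c(g).
\]
By~\eqref{eq:weights}, this is a probability measure on pairs of atoms, and both of its marginals equal $w$. By Cauchy--Schwarz, $\nu_U(b,c)\le4Np_bp_c$. Put $\theta(U)=\sum_b\nu_U(b,b)$. This is the sum~\eqref{eq:theta} for $W$, taken over all of $\widehat G$. The types with $\tilde m_\lambda=C$ contribute at most $\tau$ to it, so
\[
\theta(U)\le\theta_V(U)+\tau .
\]

Similarly,
\[
\nu(a,b,c)=w_a\nu_{W_a}(b,c)=Np_ap_bp_c\dim(W_a\otimes W_b\otimes W_c)^G
\]
is a probability measure on triples, under which any two of the three atoms are independent with law $w$. Hence $\sum_aw_a\theta(W_a)=\sum_bw_b^2\le2\tau$.

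Let $B_0$ be the set of atoms with type in $\Lambda$ and with $\theta(W_a)\le1/10$. By Markov's inequality,
\[
w(B_0)\ge1-21\tau .
\]
The space $V_0=W_{B_0}$ is a subrepresentation of $V$.

For a random tensor $\Xi$ and an operator $K$ on $W$, define
\[
\gn\Xi^2=N\,\E\|\Pi\Xi\|^2=\sum_g\E\ip\Xi{g\Xi},\qquad \pn K^2=\tr(PKK^T).
\]
Let $\xi,\xi'$ be independent standard Gaussian vectors in $W$. We write
\[
v_K=P^{1/2}K\xi,\qquad v'_K=P^{1/2}K\xi',\qquad v=v_I,\qquad v'=v'_I .
\]
Thus $\E\|v_K\|^2=\pn K^2$. If $K$ is a contraction, then $\pn K\le1$ and $v_K$ has covariance at most $P$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $y_1,y_2,y_3$ be independent random vectors and let $\Sigma_i=\E y_iy_i^T$. Then
\[
\gn{y_1\otimes y_2\otimes y_3}^2=N\tr\big(\Pi(\Sigma_1\otimes\Sigma_2\otimes\Sigma_3)\big)=\sum_g\prod_i\tr(g\Sigma_i).
\]
If $\Sigma_i\preceq\ell P$ for some $i$, this is at most $\ell\prod_{j\ne i}\E\|y_j\|^2$, with equality if $\Sigma_i=\ell P$.
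\item[(b)] If $U$ is irreducible and $u\in U$, then $\Pi(uu^T\otimes I\otimes I)\Pi=\|u\|^2\,\Pi/\dim U$. If $u\in W$ and $\|u_a\|^2\le w_a$ for all $a$, then $\Pi(uu^T\otimes P\otimes P)\Pi\preceq C\,\Pi P^{\otimes3}\Pi$.
\item[(c)] $\sum_g\tr(PgK)^2\le\pn K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formula follows from independence. Its middle expression is increasing in each $\Sigma_i$, and if $\Sigma_i=\ell P$, only $g=e$ contributes to the last sum.

(b) In both statements we may replace $uu^T$ by its average over $G$. On an irreducible $U$, this average is symmetric and commutes with $G$, so it is the scalar $\|u\|^2/\dim U$. On $W$, the average is block diagonal with respect to isotypic components. Each such component has at most $C$ atoms, so the corresponding block of $uu^T$ is at most $C\bigoplus_au_au_a^T$. The average is therefore at most $CP$.

(c) By~\eqref{eq:weights}, the matrices $P^{1/2}g^T$ are orthonormal for the Frobenius inner product. Apply Bessel's inequality to $P^{1/2}K$.
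\end{proof}

\subsection{Recovering one summand from the others}

We say that a set $S$ of atoms \emph{controls} an irreducible representation $U$ if the map $u\mapsto\Pi(u\otimes x\otimes x)$ is injective on $U$ for generic $x\in W_S$.

\begin{lemma}\label{lem:control}
Let $U$ be irreducible of dimension $d$. Let $\ell_b$, $b\in S$, be numbers with $0<\ell_b\le\ell$ and $\ell_bp_b\le p$. If $S$ does not control $U$, then
\begin{equation}\label{eq:control}
\sum_{b,c\in S,\ b\ne c}\ell_b\ell_c\,\nu_U(b,c)\le4Np^2+16\,\ell pd .
\end{equation}
\end{lemma}

\begin{proof}
Near a generic point $x\in W_S$, choose a smooth function $u(\cdot)$ with values in the kernel, and with $u=u(x)$ a unit vector. The kernel $Z\subset W_S$ of the derivative $Du(x)$ has codimension at most $d$. Differentiating $\Pi(u(x)\otimes x\otimes x)=0$ in two directions $s,s'\in Z$ gives
\begin{equation}\label{eq:second}
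\Pi\big(u\otimes(s\otimes s'+s'\otimes s)\big)\in\Pi(U\otimes x\otimes x).
\end{equation}
The right side is a fixed space of dimension at most $d$.

Let $P_1$ act on $W_b$ as $\ell_bp_b$ for $b\in S$, and as zero on the other atoms. Let $E$ be the orthogonal projection onto $P_1^{-1/2}Z\subset W_S$. Put $y=P_1^{1/2}\xi$ and $s=P_1^{1/2}E\xi$, and define $y',s'$ in the same way from $\xi'$. All four vectors have covariance at most $\ell P$ and at most $pI$. Moreover $s,s'\in Z$ and $\E\|y-s\|^2\le pd$.

By Lemma~\ref{lem:basic}(b), the covariance of $\sqrt N$ times the tensor in~\eqref{eq:second} has operator norm at most $4Np^2/d$. Its rank is at most $d$, so
\[
\gn{u\otimes(s\otimes s'+s'\otimes s)}^2\le4Np^2 .
\]
By Lemma~\ref{lem:basic}(a), $\gn{u\otimes(y\otimes y'-s\otimes s')}\le2\sqrt{\ell pd}$. Therefore
\[
\gn{u\otimes(y\otimes y'+y'\otimes y)}^2\le8Np^2+32\,\ell pd .
\]
For $b\ne c$, the tensors $y_b\otimes y'_c$ and $y'_b\otimes y_c$ are uncorrelated. So the block $(b,c)$ contributes $2\ell_b\ell_c\nu_U(b,c)$ to the left side, and~\eqref{eq:control} follows.
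\end{proof}

\begin{cor}\label{cor:control}
\begin{enumerate}
\item[(a)] If $w(S)\ge9/10$, then $S$ controls every atom of $B_0$ and every good $U$.
\item[(b)] For generic $x\in V_0$ and every irreducible $U$, the only $u\in U$ with $\Pi(u\otimes x\otimes y)=0$ for all $y\in V_0$ is $u=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The trivial representation is controlled because $\Pi(x\otimes x)\ne0$ for $x\ne0$. In the other cases $\theta(U)\le2/3$. Take $\ell_b=\ell=1$ and $p=\tau/\sqrt N$. The left side of~\eqref{eq:control} is at least $1-2/10-2/3>0$, and the right side is $O(\tau)$.

(b) Otherwise, choose a smooth field of such vectors near a generic $x$, with $\|u(x)\|=1$. Let $Z=\ker Du(x)\subset V_0$. One differentiation gives $\Pi(u\otimes s\otimes y)=0$ for $s\in Z$ and $y\in V_0$. Let $E$ and $E_0$ be the orthogonal projections of $W$ onto $P^{-1/2}Z$ and $V_0$. Then $\gn{u\otimes v_E\otimes v'_{E_0}}=0$, and Lemma~\ref{lem:basic}(a) gives the contradiction
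\[
1=\gn{u\otimes v\otimes v'}\le\pn{I-E}+\pn{I-E_0}\le\sqrt{23\tau}+\sqrt{21\tau}.\qedhere
\]
\end{proof}

\subsection{The linearized problem}

Fix $\gamma\in\{1,-2\}$. For $B\subset B_0$ and $x\in W_B$, let $K_B(x)$ be the space of all $h\in W_B$ such that
\begin{equation}\label{eq:kernel}
\ip{h_a}{x_a}=0\quad(a\in B),\qquad
\Pi(\gamma\,h\otimes x\otimes x+x\otimes h\otimes x+x\otimes x\otimes h)=0 .
\end{equation}
The value $\gamma=1$ linearizes the third moment. The value $\gamma=-2$ will reduce the two-moment problem to the three-moment problem.

The equations hold block by block, which has two consequences. First, restriction to $B'\subset B$ maps $K_B(x)$ into $K_{B'}(x_{B'})$. Second, for generic $x$ and $h\in K_B(x)$,
\begin{equation}\label{eq:propagate}
h_S=0\ \text{ and $S$ controls }W_a\quad\Longrightarrow\quad h_a=0 .
\end{equation}
We first show that $K_B(x)$ is small, and then that it is zero.

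\begin{lemma}\label{lem:small}
If $B\subset B_0$ and $w(B)\ge1-2\tau^{1/8}$, then $\dim K_B(x)\le6\tau^{-3/4}\sqrt N$ for generic $x$.
\end{lemma}

\begin{proof}
Put $p=\tau^{3/4}/\sqrt N$, so that $p\ge p_a$ for all $a$. Order $B$ by increasing $p_a$, and cut it into consecutive parts $B_1,B_2,B_3$, each of weight at most $1/3+2\tau$. Write $B_{>j}$ for the union of the parts after $B_j$. For $j=1,2,3$ we construct sets $J_j\subset B_j$ and $S_j\subset B_{>j}$ such that
\[
w(B_j\setminus J_j)=o(1),\qquad\dim W_{S_j}\le3/p,
\]
and such that $J_{<j}\cup S_j$ controls each atom of $J_j$, where $J_{<j}=\bigcup_{i<j}J_i$.

Suppose that $J_{<j}$ has been constructed. The set $F=J_{<j}\cup B_{>j}$ has weight at least $2/3-o(1)$. Put $\ell_b=1$ on $J_{<j}$ and $\ell_b=p/p_b$ on $B_{>j}$. Keep each $b\in F$ independently with probability $1/\ell_b$. The kept set has the form $J_{<j}\cup S_j$, and $\E\dim W_{S_j}\le1/p$.

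Fix $a\in B_j$. By the ordering, $\ell_b\le p/p_a$ for all $b\in F$. So we may use Lemma~\ref{lem:control} for $U=W_a$ with $\ell=p/p_a$. By~\eqref{eq:weights}, the right side of~\eqref{eq:control} is $O(Np^2/\tau)=o(1)$. Let $X$ be the left side for the kept set. Then
\[
\E X\ge1-2(1-w(F))-\theta(W_a)\ge1/5 .
\]
Two terms of $X$ are independent unless they share an atom. Hence
\[
\operatorname{Var}X\le2\sum_{b,c\in F}\ell_b\ell_c\,\nu_U(b,c)^2+4\sum_{b\in F}\ell_bw_b^2\le8Np^2+8p\sqrt N=o(1).
\]
By Chebyshev's inequality, the kept set controls $W_a$ with probability $1-o(1)$. So the expected weight of the uncontrolled atoms of $B_j$ is $o(1)$. By Markov's inequality, in some outcome this weight and $\dim W_{S_j}$ are both at most three times their expectations. Fix such an outcome, and let $J_j$ be the set of controlled atoms of $B_j$.

Note that $S_3$ is empty. Suppose that $h\in K_B(x)$ vanishes on $S_1\cup S_2$. By~\eqref{eq:propagate}, it vanishes successively on $J_1$, $J_2$ and $J_3$. Their union has weight $1-o(1)$, so $h=0$ by Corollary~\ref{cor:control}(a). Thus $\dim K_B(x)\le6/p$.
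\end{proof}

\begin{prop}\label{prop:local}
If $B\subset B_0$ and $w(B)\ge1-23\tau$, then $K_B(x)=0$ for generic $x\in W_B$.
\end{prop}

\begin{proof}
\textbf{Choice of a point.} For all atoms $a$, choose $x_a$ independently and uniformly on the sphere of radius $\sqrt{w_a}$ in $W_a$. For $g\ne e$, the sum $\ip x{gx}=\sum_a\ip{x_a}{gx_a}$ has mean $\tr(Pg)=0$. By concentration on the sphere, the $a$-th summand differs from its mean by $O(w_a/\sqrt{d_a})$ in $L^4$; it is constant if $d_a=1$. Hence
\[
\E\sum_{g\ne e}\ip x{gx}^4\le O(N)\Big(\sum_aw_ap_a\Big)^2=O(\tau^2).
\]
Take a point that satisfies this bound and delete its components outside $B$. Then shrink and perturb it slightly. We obtain $x\in W_B$ with
\begin{equation}\label{eq:point}
\|x_a\|^2\le w_a,\qquad\|x\|^2\ge\tfrac12,\qquad|\ip x{gx}|\le\eta=O(\sqrt\tau)\quad(g\ne e).
\end{equation}
We may assume that the system~\eqref{eq:kernel} has maximal rank at $x$, and that $x$ is generic in the sense of~\eqref{eq:propagate} and Lemma~\ref{lem:small} for all subsets of $B$. It suffices to show that $K_B(x)=0$.

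Suppose that $0\ne h\in K_B(x)$. Extend $h$ to a smooth kernel-valued function near $x$, and let $A=Dh(x)$. By~\eqref{eq:propagate} and Corollary~\ref{cor:control}(a), the atoms with $h_a\ne0$ have total weight at least $1/20$.

\textbf{Making $A$ block diagonal.} Put $\beta=\tau^{1/8}$. A \emph{level} is a number $q=2^{-j}\tau/\sqrt N$ with $j\ge0$. For each level, split the set $\{a\in B:q/2<p_a\le q\}$ into at most $3/\beta$ \emph{cells}, each of weight at most $\beta$.

Let $\Gamma$ be a cell. If $x$ moves in a direction $s\in W_\Gamma$, the restriction of $h$ to $B\setminus\Gamma$ stays in the fixed space $K_{B\setminus\Gamma}(x_{B\setminus\Gamma})$. So $(As)_{B\setminus\Gamma}$ lies in that space. By Lemma~\ref{lem:small}, the subspace
\[
Z_\Gamma=\{s\in W_\Gamma:As\in W_\Gamma\}
\]
has codimension at most $6\tau^{-3/4}\sqrt N$ in $W_\Gamma$. Let $E$ be the orthogonal projection of $W$ onto $\bigoplus_\Gamma P^{-1/2}Z_\Gamma$. Summing over cells and levels gives
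\[
\tr(P(I-E))\le23\tau+\sum_q\frac3\beta\cdot q\cdot6\tau^{-3/4}\sqrt N=o(1).
\]
The operator $\hat A=P^{-1/2}AP^{1/2}E$ maps each $W_\Gamma$ into itself and vanishes on the atoms outside $B$.

\textbf{Normalization.} We have no bound on the sizes of $h$ and $A$, so we truncate them. For $t>0$, put
\[
R=E\,(I+t^{-2}\hat A^T\hat A)^{-1/2},\qquad T=t^{-1}\hat AR .
\]
Since $E$ commutes with $\hat A^T\hat A$, we have $0\preceq R\preceq I$ and $R^2+T^TT=E$. Thus $R$ and $T$ are contractions that preserve each cell. Moreover,
\[
v_R\in\bigoplus_\Gamma Z_\Gamma,\qquad Av_R=t\,v_T .
\]
On each cell, $P$ varies by a factor of at most two. Therefore
\begin{equation}\label{eq:defect}
\pn{I-R}^2\le\tr(P(I-R^2))=\tr(P(I-E))+\tr(PT^TT)\le o(1)+2\pn T^2 .
\end{equation}

Let $\Delta$ act on $W_a$ as the scalar $c_a=(1+\|h_a\|^2/(t^2w_a))^{-1/2}$. Put $k=t^{-1}\Delta h$ and $u=\Delta x$. Then
\[
\|k_a\|^2=w_a(1-c_a^2)\le w_a,\qquad\|u_a\|^2\le w_a,\qquad\|x-u\|\le\|k\|,\qquad\ip kx=0 .
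\]
Let $\delta\in(0,1/20)$ be an absolute constant, to be chosen at the end. The function $\|k\|^2+\pn T^2$ is continuous in $t$ and tends to zero as $t\to\infty$. As $t\to0$, the term $\|k\|^2$ tends to the weight of the support of $h$. So we can choose $t$ with
\[
\|k\|^2+\pn T^2=\delta .
\]
We now estimate, in two ways, the random tensor
\[
\Theta=\gamma\,k\otimes v_R\otimes v'_R+u\otimes v_T\otimes v'_R+u\otimes v_R\otimes v'_T .
\]

\textbf{Upper bound.} Color the cells with colors $1,2,3$. Denote components in the three resulting subspaces by superscripts, and let $\Theta^{123}$ be the part of $\Theta$ with colors $(1,2,3)$. Near $x$ we have the identity
\[
\Pi(\gamma\,h^1\otimes x^2\otimes x^3+x^1\otimes h^2\otimes x^3+x^1\otimes x^2\otimes h^3)=0 .
\]
Differentiate it in the directions $s=(v_R)^2$ and $s'=(v'_R)^3$. The vectors $As$ and $As'$ have colors $2$ and $3$. Apart from the terms containing $D^2h(s,s')$, the result is therefore
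\[
\Pi(\gamma\,h^1\otimes s\otimes s'+x^1\otimes As\otimes s'+x^1\otimes s\otimes As').
\]
Applying $t^{-1}\Delta$ to the first factor shows that $\Pi\Theta^{123}$ always lies in the fixed space
\begin{equation}\label{eq:space}
\Pi(W\otimes x^2\otimes x^3)+\Pi(u^1\otimes W\otimes x^3)+\Pi(u^1\otimes x^2\otimes W).
\end{equation}

For a level $q$, consider the blocks $(a,b,c)$ with $q/2<\min(p_a,p_b,p_c)\le q$. The projection of~\eqref{eq:space} to these blocks has dimension at most $3\sum_{p_a>q/2}d_a$. By Lemma~\ref{lem:basic}(b), the covariance of $\sqrt N\,\Pi\Theta$ is at most $O(N/\tau)\,\Pi P^{\otimes3}\Pi$. On these blocks it thus has operator norm $O(\tau q)$. Consequently
\[
\gn{\Theta^{123}}^2\le O(\tau)\sum_qq\sum_{p_a>q/2}d_a\le O(\tau)\sum_ap_ad_a=O(\tau).
\]

Now average over all colorings. A block whose atoms lie in three distinct cells is counted with probability $1/27$, so such blocks contribute $O(\tau)$ to $\gn\Theta^2$. By Lemma~\ref{lem:basic}(b), any single block contributes $O(\nu(a,b,c))$. By pairwise independence, the blocks with two atoms in the same cell have $\nu$-measure at most $3\beta$. Hence
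\begin{equation}\label{eq:upper}
\gn\Theta=o(1).
\end{equation}

\textbf{Lower bound.} We compare $\Theta$ with
\[
\Theta_0=\gamma\,k\otimes v\otimes v'+x\otimes v_T\otimes v'+x\otimes v\otimes v'_T .
\]
By Lemma~\ref{lem:basic}(a), the first terms of $\Theta$ and $\Theta_0$ differ by at most $4\|k\|\pn{I-R}$ in $\gn\cdot$. The second terms differ by
\[
(u-x)\otimes v_T\otimes v'_R-x\otimes v_T\otimes v'_{I-R}.
\]
The first summand here has seminorm at most $\|k\|\pn T$. For the second, Lemma~\ref{lem:basic}(a),(c), Cauchy--Schwarz and~\eqref{eq:point} give
\[
\gn{x\otimes v_T\otimes v'_{I-R}}^2=\sum_g\ip x{gx}\tr(PgTT^T)\tr(Pg(I-R)^2)\le\pn T^2\pn{I-R}^2+\eta .
\]
The third terms are treated in the same way. With~\eqref{eq:defect} and~\eqref{eq:upper}, we get
\[
\gn{\Theta_0}\le O(\delta)+o(1).
\]

On the other hand, expand $\gn{\Theta_0}^2$. Since $\E\ip v{gv}=\mathbf 1_{g=e}$, the cross terms involving $k$ are multiples of $\ip kx=0$. What remains is
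\[
\gn{\Theta_0}^2=\gamma^2\|k\|^2+2\|x\|^2\pn T^2+2\sum_g\ip x{gx}\tr(PgT^T)\tr(PgT).
\]
In the last sum, the term $g=e$ is non-negative. The other terms add up to at least $-\eta$, by Lemma~\ref{lem:basic}(c). Thus $\gn{\Theta_0}^2\ge\delta-2\eta$.

Together, the two estimates give $\sqrt\delta\le O(\delta)+o(1)$. This is false if we choose first $\delta$ and then $\tau$ small enough.
\end{proof}

\subsection{From local to global uniqueness}

For $B\subset B_0$ and $x\in W_B$, put
\[
\Phi_B(x)=\big((\|x_a\|^2)_{a\in B},\ \Pi x^{\otimes3}\big),\qquad\Phi=\Phi_{B_0}.
\]
The kernel of $D\Phi_B(x)$ is $K_B(x)$ with $\gamma=1$. By Proposition~\ref{prop:local}, this derivative is generically injective for $B=B_0$, and also for $B=B_0\setminus\{b\}$ with any atom $b$.

\begin{prop}\label{prop:global}
For generic $x\in V_0$, every $z\in V_0$ with $\Phi(z)=\Phi(x)$ lies in $Gx$.
\end{prop}

\begin{proof}
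The set of $x$ for which the conclusion fails is semialgebraic. Suppose that it is not contained in a proper algebraic subset, so that it has non-empty interior. A semialgebraic family of non-empty sets has a semialgebraic selection, and a semialgebraic map on an open set is $C^1$ on a dense open subset~\cite{vdD}. We thus obtain a $C^1$ map $z(x)$ on a non-empty open set with
\[
\Phi(z(x))=\Phi(x),\qquad z(x)\notin Gx .
\]
At generic $x$, the identity $D\Phi(z)Dz=D\Phi(x)$ shows that $Dz$ is invertible. So we may shrink the domain to a product of balls, one in each atom, on which both $x$ and $z(x)$ satisfy the generic conditions of Corollary~\ref{cor:control} and Proposition~\ref{prop:local}.

\textbf{The map $z$ is linear.} Fix an atom $b$ and let $B=B_0\setminus\{b\}$. Differentiate $\Phi_B(z_B)=\Phi_B(x_B)$ with respect to $x_b$. Since $D\Phi_B(z_B)$ is injective, $z_B$ does not depend on $x_b$. This holds for every $b$, so each $z_b$ is a function of $x_b$ alone. Now fix $x_B$, and hence $z_B$, in the identity
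\[
\Pi(z_b\otimes z_B\otimes z_B)=\Pi(x_b\otimes x_B\otimes x_B).
\]
Since $B$ controls $W_b$, we get $z_b=A_bx_b$ for a linear map $A_b$. It preserves norms on an open set, so it is orthogonal.

Thus $z$ is the restriction of an element of the compact group
\[
H=\Big\{A\in\prod_{a\in B_0}O(W_a):\ \Phi\circ A=\Phi\Big\}.
\]
This group contains the image of $G$. To reach a contradiction, we show that it is no larger.

\textbf{Every element of $H$ is close to $G$.} Regard operators on $V_0$ as operators on $W$ that vanish on the other atoms. Let $A\in H$. For distinct $a,b,c\in B_0$, we have $\Pi(A_a\otimes A_b\otimes A_c)=\Pi$ on the block $(a,b,c)$. The remaining triples have $\nu$-measure at most $69\tau$. Therefore
\[
\sum_g\tr(PgA)^3=\sum_{a,b,c}Np_ap_bp_c\tr\big(\Pi(A_a\otimes A_b\otimes A_c)\big)\ge1-138\tau .
\]
By Lemma~\ref{lem:basic}(c), $\sum_g\tr(PgA)^2\le1$. So $\tr(PgA)\ge1-138\tau$ for some $g$.

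The distance $\pn{A-A'}$ on $H$ is bi-invariant. We have shown that every $A\in H$ is within distance $r=17\sqrt\tau$ of the image of some element of $G$. By~\eqref{eq:weights}, the images of distinct elements of $G$ are at squared distance at least $2-84\tau$.

\textbf{Conclusion.} Let $H_0$ be the closed ball of radius $r$ about the identity in $H$. A product of two elements of $H_0$ is within $2r$ of the identity. It is also within $r$ of some $g\in G$, and necessarily $g=e$. Hence $H_0$ is a closed normal subgroup, and $H=GH_0$.

The average of $H_0$ with respect to Haar measure is the orthogonal projection onto the vectors fixed by $H_0$. It preserves each atom and commutes with $G$, so it is the projection onto $W_S$ for a set $S\subset B_0$. By convexity it is within $r$ of the identity, so $w(S)\ge1-21\tau-r^2\ge9/10$. For $A\in H_0$, every $a\in B_0$ and every $x$, we now have
\[
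\Pi\big((A_ax_a-x_a)\otimes x_S\otimes x_S\big)=0 .
\]
Corollary~\ref{cor:control}(a) gives $A_a=I$. So $H_0$ is trivial, and $H$ is the image of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $x_0$ for the component of $x\in V$ in $V_0$, and put
\[
Y(x)=(1,\ x,\ x\otimes x).
\]
Choose $Q$ so that $Q(x)\ne0$ has two consequences. First, the space $\R[G]Y(x)$ has the largest possible dimension. Second, $x_0$ satisfies the generic conditions of Corollary~\ref{cor:control}, of Proposition~\ref{prop:local} for both values of $\gamma$, and of Proposition~\ref{prop:global}.

\paragraph{Part 1.} The hypothesis says that $\rho Y(x)=\rho'Y(z)$. Since $\rho$ is invertible, $\R[G]Y(x)\subset\R[G]Y(z)$. By maximality the two spaces are equal. So $Y(z)=\mu Y(x)$ for some $\mu\in\R[G]$, that is,
\begin{equation}\label{eq:mu}
\sum_g\mu_g=1,\qquad z=\mu x,\qquad z\otimes z=\mu(x\otimes x).
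\end{equation}
Taking traces of diagonal blocks gives $\|z_a\|=\|x_a\|$ for $a\in B_0$.

Put $h=\mu^*z_0-x_0$. Then
\[
\ip{h_a}{x_a}=\ip{z_a}{\mu x_a}-\|x_a\|^2=0 .
\]
By~\eqref{eq:adjoint} and~\eqref{eq:mu},
\[
\Pi(h\otimes x_0\otimes x_0)=\Pi z_0^{\otimes3}-\Pi x_0^{\otimes3}.
\]
The right side is a symmetric tensor, so the left side does not change when $h$ is moved to another factor. Hence $h$ solves~\eqref{eq:kernel} with $\gamma=-2$, and $h=0$ by Proposition~\ref{prop:local}. Thus $\Phi(z_0)=\Phi(x_0)$, and Proposition~\ref{prop:global} gives $z_0=gx_0$ for some $g$. After replacing $z$ and $\mu$ by $g^{-1}z$ and $g^{-1}\mu$, we may assume that $z_0=x_0$.

It remains to recover the rest of $V$. We have $(\mu-e)(x_0\otimes x_0)=0$. By~\eqref{eq:adjoint} and Corollary~\ref{cor:control}(a), $(\mu-e)^*$ vanishes on $V_0$. Let $U$ be any other summand of $V$. By~\eqref{eq:mu},
\[
(z_U-x_U)\otimes x_0=(\mu-e)(x_U\otimes x_0).
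\]
Therefore, for every $y\in V_0$,
\[
\Pi\big((z_U-x_U)\otimes x_0\otimes y\big)=\Pi\big(x_U\otimes x_0\otimes(\mu-e)^*y\big)=0 .
\]
Corollary~\ref{cor:control}(b) gives $z_U=x_U$, and so $z=x$.

\paragraph{Part 2.} Applying $\Pi$ to the moments gives $\Pi z^{\otimes j}=\Pi x^{\otimes j}$ for $j=2,3$. In particular $\Phi(z_0)=\Phi(x_0)$, so after translating $z$ we may assume that $z_0=x_0$. For any other summand $U$, we then have $\Pi((z_U-x_U)\otimes x_0\otimes x_0)=0$. Since $U$ is good, $z_U=x_U$ by Corollary~\ref{cor:control}(a).

\paragraph{Part 3.} The element $\alpha=\rho-\rho'g$ annihilates $x_0\otimes x_0$. By~\eqref{eq:adjoint} and Corollary~\ref{cor:control}(a), $\alpha^*$ vanishes on every irreducible representation. Hence $\alpha=0$. \qed

\begin{remark}
In any $C$-rich representation, four moments determine a generic orbit under every distribution, with no goodness assumption. Indeed, they determine the matrix $\sum_g gY(x)\otimes gY(x)$, whose range is $\R[G]Y(x)$. This yields~\eqref{eq:mu}, from which the proof of Part 1 proceeds unchanged.
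\end{remark}

\section{Consequences and examples}\label{sec:consequences}

\subsection{Sample complexity}

The following is the precise form of Corollary~\ref{cor:informal}. Its deduction from Theorem~\ref{thm:main} follows the usual lines~\cite{APS,BBKNPW,BNR}.

\begin{cor}
Let $V$ be $C$-rich, let $Q(x)\ne0$, and let $\sigma\to\infty$ with $G,V,x,\rho$ fixed. Consider the following two cases:
\begin{itemize}
\item $d=2$, and $\rho$ is invertible;
\item $d=3$, every summand of $V$ is good, and $\rho$ is arbitrary.
\end{itemize}
In each case, an estimator that does not use $\rho$ converges in probability to $Gx$ whenever $n/\sigma^{2d}\to\infty$.

Conversely, suppose that $x$ is not fixed by $G$ in the first case. In the second case, suppose that $\rho$ is uniform and $g^2x\ne x$ for some $g$. Then there is a pair $(z,\rho')$ that satisfies the same hypotheses and has $z\notin Gx$, such that the laws of the two data sets approach each other in total variation whenever $n/\sigma^{2d}\to0$.
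\end{cor}

\begin{proof}
The debiased empirical moments of order at most $d$ have variance $O_x(\sigma^{2d}/n)$. Estimate $(x,\rho)$ by a pair whose first $d$ moments are closest to them. Since $\tr M^2(z,\rho')=\|z\|^2$, such a pair exists and stays bounded as the empirical moments converge. Every limit point has the same moments as $(x,\rho)$, so its signal lies in $Gx$ by Theorem~\ref{thm:main}.

For the converse, we construct a pair with the same moments of order less than $d$. For $d=2$, take
\[
\rho'=(1-t)\rho+t\cdot\mathrm{uniform},\qquad z=\Pi x+(x-\Pi x)/(1-t).
\]
For $d=3$, keep $\rho'$ uniform and take $z=\mu x$, where $\mu=\exp(t(g-g^{-1}))\in\R[G]$. Here $\sum_g\mu_g=1$ and $\mu^*\mu=e$, so the first two moments agree by~\eqref{eq:adjoint}. In both cases, $z\notin Gx$ and $Q(z)\ne0$ for small $t>0$.

Translate both laws by their common mean. Let $f,f'$ be the resulting densities, let $M_j,M'_j$ be the moments of their noiseless parts, and let $\varphi$ be the density of the noise. Expanding the Gaussian integral gives
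\[
\int\frac{(f-f')^2}\varphi=\sum_{j\ge d}\frac{\|M_j-M_j'\|^2}{j!\,\sigma^{2j}}=O_x(\sigma^{-2d}).
\]
By Jensen's inequality, $f\ge\varphi/2$ for large $\sigma$. So the $\chi^2$-divergence for one observation is $O_x(\sigma^{-2d})$, and the claim follows by tensorization.
\end{proof}

\subsection{Examples and sharpness}

\paragraph{The dihedral model.} Let the dihedral group of order $2L$ act on $\R^L$, and let $\Lambda$ consist of its two-dimensional irreducible representations. Then $\pi(\Lambda)\ge1-2/L$, and $r_\lambda=2$ and $m_\lambda=1$ on $\Lambda$. So $\R^L$ is $C$-rich for $L\ge2C^2$. The tensor square of frequency $j$ consists of frequency $2j$, the trivial character and the sign character. The sign character does not occur in $\R^L$, so every non-trivial summand $U$ of $\R^L$ has $\theta_V(U)\le2/L$. For large $L$, Theorem~\ref{thm:main} thus contains the two-moment theorem of~\cite{BELS} and the real case of the three-moment theorem of~\cite{EKdih}.

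\paragraph{One copy of each irreducible representation.} The space $\bigoplus_{\lambda\in\widehat G}\lambda$ is $C$-rich whenever $\max r_\lambda\le\sqrt N/C$. This holds for every group whose center has at least $C^2$ elements, since a complex irreducible representation has dimension at most the square root of the index of the center. It also holds for all large symmetric groups, since $\max d_\lambda=o(\sqrt N)$ for them~\cite{VK}.

It holds for large dihedral groups too. For this representation of a dihedral group, three moments do not determine a generic orbit under the uniform distribution~\cite[Corollary IV.3]{EKreg}. So goodness cannot be dropped from Part 2 of Theorem~\ref{thm:main}, and two copies cannot be replaced by one in case 2 of Theorem~\ref{thm:informal}. Part 1 still applies: here two moments under a generic distribution achieve what three moments under the uniform distribution do not.

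\paragraph{The dimension.} Take $m_\lambda=\max(2,\lceil Cr_\lambda/\sqrt N\rceil)$ for every $\lambda$. All three parts of Theorem~\ref{thm:main} apply, and
\[
\dim V\le2\sum_\lambda d_\lambda+C\sqrt N\le(C+4)\sqrt{k(G)N},
\]
where $k(G)$ is the number of conjugacy classes. Conversely, as observed in~\cite{BELS}, two moments can determine a generic pair $(x,\rho)$ up to finitely many choices only if
\[
\binom{\dim V+1}2\ge N-1 .
\]
So the dimension is optimal up to a factor $O(\sqrt{k(G)})$ for every group. For symmetric groups this factor is $N^{o(1)}$. For the group of affine maps $t\mapsto at+b$ of the field with $q$ elements, we have $N=q(q-1)$ and $\sum_\lambda d_\lambda=2(q-1)$. In that case $\dim V=O(\sqrt N)$, which is optimal up to a constant factor.

\end{document}
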